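\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptions}{The Assumptions}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\emp}{\mathbf{e}}
\newcommand{\ddc}{dd^{c}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\dist}{\operatorname{dist}}
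\newcommand{\amax}{\alpha_{\max}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Subsystems and large deviations in several complex variables]{Subsystems of holomorphic endomorphisms of projective spaces and the large deviation principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study deviations of arbitrary size for the equilibrium measure of a holomorphic endomorphism of $\PP^k$, $k\ge2$. We show that the large deviation principle is false in general. In every dimension $k\ge2$ and every degree there is a polynomial endomorphism for which the lower deviations of $\|x\|^2$ have no exponential rate, and for which the level-$2$ principle fails arbitrarily close to the equilibrium measure. In the positive direction, for every endomorphism and every observable that is plurisubharmonic relative to the Green current, the upper deviations have an exact rate over their whole range, given by a deficit of entropy. Both proofs use subsystems, following the approach of Z.~Li, X.~Shi, and Y.~Zhang to expanding Thurston maps.
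\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A holomorphic endomorphism $f$ of the complex projective space $\PP^k$, of algebraic degree $d\ge2$, has a canonical invariant probability measure $\mu$, called the \emph{equilibrium measure}. It is the top power of the Green current $T$ of $f$, and it is the unique measure of maximal entropy $k\log d$ \cite{BrD01}. Its support $J$ is the \emph{small Julia set}. Although $f$ has critical points and need not be expanding on $J$, the measure $\mu$ is exponentially mixing and satisfies the central limit theorem (see \cite{DS10}).

The theory of large deviations asks for the exponential rate at which the measure of a set of atypical orbits decays. In dimension one, the full large deviation principle for $\mu$ was proved by A.~Lopes \cite{Lo90} for hyperbolic rational maps and by H.~Comman and J.~Rivera-Letelier \cite{CRL11} for topological Collet--Eckmann maps. H.~Li \cite{HL13} treated a weaker form of hyperbolicity. Z.~Li and X.~Shi \cite{LS24} proved the principle for all expanding Thurston maps.

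Less is known for $k\ge2$. T.-C.~Dinh, V.-A.~Nguy\^en, and N.~Sibony \cite{DNS10} obtained upper bounds of the form $\exp(-cn(\log n)^{-q})$ for every endomorphism. F.~Bianchi and T.-C.~Dinh \cite{BD24} proved, under a generic condition on $f$, that the deviations of a H\"older observable have an exact exponential rate if they are small enough. Their method perturbs an operator with a spectral gap, so it is confined to a neighborhood of the mean. To our knowledge, these works leave the following question open: \emph{does the equilibrium measure of every holomorphic endomorphism of $\PP^k$ satisfy the full large deviation principle?}

We answer this question in the negative. We also find a class of observables whose upper deviations have an exact rate for every endomorphism, with no restriction on the size of the deviation.

Our method comes from the work of Z.~Li, X.~Shi, and Y.~Zhang \cite{LSZ23} on expanding Thurston maps, which builds on an argument of H.~Takahasi \cite{Ta20}. These authors collect the pairs of $n$-tiles on which a deviation occurs. They regard the restriction of $f^n$ to these pairs as a dynamical system, called a \emph{subsystem}, and bound the probability of the deviation by its pressure. The argument works because each pair is mapped onto the whole sphere, so that deviating pieces of orbits can be concatenated. We show that in $\PP^k$ plurisubharmonicity is a substitute for this covering property, and that without it the conclusion can fail.

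\subsection{Main results}

Write $S_n\phi:=\sum_{j=0}^{n-1}\phi\circ f^j$ and $\emp_n(x):=\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}$. Let $\cP(J)$ be the space of Borel probability measures on $J$ with the weak$^*$ topology, and let $\cM(J,f)$ be the subset of invariant ones.

\subsubsection*{Failure of the large deviation principle}

A sequence of random variables $\xi_n$ on $(J,\mu)$ satisfies a \emph{large deviation principle} if there is a lower semi-continuous function $I$ with values in $[0,+\infty]$ such that
\[
\limsup_{n\to\infty}\frac1n\log\mu\{\xi_n\in\mathcal F\}\le-\inf_{\mathcal F}I
\quad\text{and}\quad
\liminf_{n\to\infty}\frac1n\log\mu\{\xi_n\in\cG\}\ge-\inf_{\cG}I
\]
for all closed $\mathcal F$ and all open $\cG$. The case $\xi_n=\emp_n$ is called \emph{level $2$}, and the case $\xi_n=S_n\phi/n$ is called \emph{level $1$}. A polynomial map of $\C^k$ is \emph{regular} if it extends holomorphically to $\PP^k$.

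\begin{theorem}\label{thm:failure}
Let $k\ge2$ and $d\ge2$. There exist a regular polynomial endomorphism $f$ of $\C^k$ of degree $d$, a measure $\nu\in\cM(J,f)$, and numbers $0<\rho_1<\rho_2$ with the following properties.
\begin{enumerate}
\item[(i)] Let $t\in(0,1]$ and $\nu_t:=t\nu+(1-t)\mu$. Then
\[
\limsup_{n\to\infty}\frac1n\log\mu\{\emp_n\in\cG\}\ge-t\rho_1
\]
for every neighborhood $\cG$ of $\nu_t$ in $\cP(J)$, while
\[
\liminf_{n\to\infty}\frac1n\log\mu\{\emp_n\in\cG\}\le-t\rho_2
\]
for some neighborhood $\cG$ of $\nu_t$.
\item[(ii)] Let $\phi(x):=\|x\|^2$. There is $\alpha_0>k-2$ such that for each $\alpha\in(k-2,\alpha_0)$,
\[
\liminf_{n\to\infty}\frac1n\log\mu\{S_n\phi\le n\alpha\}\le-\rho_2<-\rho_1\le\limsup_{n\to\infty}\frac1n\log\mu\{S_n\phi<n\alpha\}.
\]
\end{enumerate}
In particular, neither $\emp_n$ nor $S_n\phi/n$ satisfies a large deviation principle, whatever the rate function.
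\end{theorem}

Since $t$ can be taken small, the level-$2$ principle fails in every neighborhood of $\mu$, and at arbitrarily small rates.

\subsubsection*{Large deviation asymptotics}

We call a continuous function $\phi\colon\PP^k\to\R$ \emph{Green-plurisubharmonic} if $\ddc\phi+AT\ge0$ for some $A>0$. If $T=\omega+\ddc g$, where $\omega$ is the Fubini--Study form, then every $C^2$ function has this property after a large multiple of $g$ is subtracted. Put
\begin{equation}\label{eq:rate}
\begin{aligned}
\amax&:=\max\Bigl\{\int\phi\dif\xi:\xi\in\cM(J,f)\Bigr\},\\
I(\alpha)&:=k\log d-\sup\Bigl\{h_\xi(f):\xi\in\cM(J,f),\ \int\phi\dif\xi\ge\alpha\Bigr\},
\end{aligned}
\end{equation}
where $h_\xi(f)$ is the measure-theoretic entropy and $I(\alpha):=+\infty$ for $\alpha>\amax$.

\begin{theorem}\label{thm:positive}
Let $f$ be a holomorphic endomorphism of $\PP^k$, $k\ge2$, of degree $d\ge2$, and let $\phi$ be Green-plurisubharmonic. Then for each $\alpha<\amax$,
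\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac1n\log\mu\{S_n\phi\ge n\alpha\}=-I(\alpha).
\end{equation}
Moreover, there is $C_\alpha>0$ such that for all $n\ge1$,
\begin{equation}\label{eq:uniform}
\mu\{S_n\phi\ge n\alpha\}\le\max_{y\in\PP^k}\frac{\card\{x\in f^{-n}(y):S_n\phi(x)\ge n\alpha\}}{d^{kn}}\le(n+1)^{C_\alpha}e^{-nI(\alpha)},
\end{equation}
where preimages are counted with multiplicity.
\end{theorem}

No genericity or hyperbolicity is assumed, and $\phi$ need not be H\"older continuous.

\subsubsection*{Applications to polynomial endomorphisms}

For a regular polynomial endomorphism, let $K\supseteq J$ be the compact set of points of $\C^k$ with bounded orbit.

\begin{corollary}\label{cor:poly}
Let $f$ be a regular polynomial endomorphism of $\C^k$, $k\ge2$, of degree $d\ge2$, and let $\phi$ be continuous and plurisubharmonic in a neighborhood of $K$. Then \eqref{eq:limit} holds for each $\alpha<\amax$. If $\phi$ is pluriharmonic, this applies to both $\phi$ and $-\phi$.
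\end{corollary}

Thus the upper deviations of $\|x\|^2$ always have a rate, while its lower deviations may have none. In particular, the sign condition in Theorem~\ref{thm:positive} cannot be dropped.

\begin{remark}
The maps in Theorem~\ref{thm:failure} are special: an unstable manifold is made to pass through a prescribed point. We do not know whether the principle can fail on a residual subset of an open set of endomorphisms.
\end{remark}

\subsection{Strategy and organization of the paper}

To prove Theorem~\ref{thm:positive}, suppose that one point has $N$ preimages under $f^n$ with $S_n\phi\ge n\alpha$. Over every other point we select the $N$ preimages with the largest Birkhoff sums. The mean of these sums is again Green-plurisubharmonic, with a constant independent of $n$ and $N$. Hence it is at least $n\alpha-O(1)$ over most points. The selected preimages replace the pairs of \cite{LSZ23}, and they can be concatenated with gaps of length $O(\log n)$. This gives the existence and convexity of the rate. We identify it with \eqref{eq:rate} by adding weights to the volume arguments of M.~Gromov \cite{Gr03} and Y.~Yomdin \cite{Yo87}. The control of weighted push-forwards through $\ddc$ is in the spirit of \cite{BD23}.

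To prove Theorem~\ref{thm:failure}, we construct a skew product with a saddle fixed point in $J$. The points that stay near the saddle for $n$ steps are mapped by $f^n$ onto an exponentially thin tube around its unstable manifold. The measure of this tube is governed by the orbit of a single point, which we choose to have no Lyapunov exponent. A subsystem of tiles keeps this orbit away from the saddle, so that long stays cannot be concatenated cheaply. Points with divergent Birkhoff averages are classical (see \cite{BS00}), and cycles between a saddle and an expanding set are familiar from real skew products such as those of \cite{DG12}.

\smallskip

Sections~\ref{sec:notation}--\ref{sec:assumptions} contain notation, the results we quote, and our standing hypotheses. Section~\ref{sec:subsystems} introduces subsystems and proves the integral estimates for them. Section~\ref{sec:pressure} computes the pressure of Green-plurisubharmonic potentials. Theorem~\ref{thm:positive} and Corollary~\ref{cor:poly} are proved in Section~\ref{sec:lda}, and Theorem~\ref{thm:failure} in Section~\ref{sec:failure}.

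\section{Notation}\label{sec:notation}

We write $\N:=\{1,2,\dots\}$. The Euclidean norm on $\C^k$ is $\|\cdot\|$, the uniform norm is $\|\cdot\|_\infty$, and $\dist$ is the Fubini--Study distance on $\PP^k$. The form $\omega$ is normalized by $\int\omega^k=1$. For a continuous function $u$ on $\PP^k$, $\max u$ is its maximum over $\PP^k$.

A fiber $f^{-n}(y)$ is always regarded as a multiset with $d^{kn}$ elements. Subsets, sums, and cardinalities are understood accordingly. The letter $C$ denotes positive constants that may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Thermodynamic formalism}

See \cite[Chapter~20]{KH95} for this material. Let $f$ be a continuous map of a compact metric space $X$. The \emph{Bowen balls} are
\[
B_n(x,\delta):=\{y\in X:\dist(f^j(x),f^j(y))<\delta\text{ for }0\le j\le n\}.
\]
A set is \emph{$(n,\delta)$-separated} if none of its points lies in the ball $B_n(x,\delta)$ about another one. For a continuous $\psi$, let $Z_n(\psi,\delta)$ be the supremum of $\sum_{x\in E}e^{S_n\psi(x)}$ over such sets $E$. The \emph{topological pressure} is
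\[
P(f,\psi):=\sup_{\delta>0}\limsup_{n\to\infty}\frac1n\log Z_n(\psi,\delta)=\sup_{\delta>0}\liminf_{n\to\infty}\frac1n\log Z_n(\psi,\delta).
\]
By the Variational Principle, $P(f,\psi)$ is the supremum of $h_\xi(f)+\int\psi\dif\xi$ over all invariant probability measures $\xi$. The map $\xi\mapsto h_\xi(f)$ is affine.

\subsection{Holomorphic endomorphisms}

See \cite{DS10} for the following facts. Let $f$ be a holomorphic endomorphism of $\PP^k$ of degree $d\ge2$. Its Green current $T=\omega+\ddc g$ is positive and closed, $g$ is H\"older continuous, and $f^*T=dT$. The measure $\mu=T^k$ is invariant and gives no mass to proper analytic subsets. The operator
\[
\Lambda u(y):=d^{-k}\sum_{x\in f^{-1}(y)}u(x)
\]
preserves continuity, and $\int u\cdot(v\circ f)\dif\mu=\int\Lambda u\cdot v\dif\mu$ for bounded Borel $u$ and $v$. In particular, for each Borel set $E$,
\begin{equation}\label{eq:count}
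\mu(E)=d^{-kn}\int\card\bigl(f^{-n}(y)\cap E\bigr)\dif\mu(y).
\end{equation}

For $a>0$, let $\cH_a$ be the set of continuous $u\colon\PP^k\to\R$ with $\ddc u+aT\ge0$. If $u\in\cH_a$, then $u/a+g$ is $\omega$-plurisubharmonic. So the fact that $\mu$ is moderate takes the following form.

\begin{theorem}[T.-C.~Dinh, V.-A.~Nguy\^en, and N.~Sibony \cite{DNS10}]\label{thm:moderate}
There are $\theta>0$ and $C_0\ge1$, depending only on $f$, such that $\int\exp\bigl(\theta(\max u-u)/a\bigr)\dif\mu\le C_0$ for all $a>0$ and $u\in\cH_a$.
\end{theorem}

Put $\Omega_n:=\sum_{j=0}^n(f^j)^*\omega$.

\begin{theorem}[M.~Gromov \cite{Gr03,Gr87}, Y.~Yomdin \cite{Yo87}]\label{thm:volume}
The following hold, with constants independent of $x\in\PP^k$ and $n\in\N$.
\begin{enumerate}
\item[(i)] For each $\delta>0$ there is $c>0$ such that $\int_{B_n(x,\delta)}\Omega_n^k\ge c$.
\item[(ii)] For each $\varepsilon>0$ there are $\delta,C>0$ such that $\int_{B_n(x,\delta)}\Omega_n^k\le Ce^{\varepsilon n}$.
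\end{enumerate}
\end{theorem}

Statement (i) is Lelong's inequality on the graph of $(f,\dots,f^n)$. Statement (ii) follows from the Yomdin--Gromov reparametrization theorem for $C^\infty$ maps (see also \cite{Bu97}). That theorem gives $\delta$ and $C$ such that $B_n(x,\delta)$ is covered by at most $Ce^{\varepsilon n/2}$ images of $[0,1]^{2k}$ under $C^1$ maps $\sigma$ with $\|D(f^j\circ\sigma)\|\le1$ for $0\le j\le n$. Each image contributes $O((n+1)^k)$ to the integral.

If $f$ is a regular polynomial endomorphism, then $T=\ddc G$ on $\C^k$, where $G:=\lim d^{-n}\log^+\|f^n\|$ is continuous, proper, and plurisubharmonic, and $K=\{G=0\}$. The equilibrium measure of a product of such maps of the same degree is the product of their equilibrium measures. We also need a special case of the description of $J$ for skew products.

\begin{theorem}[M.~Jonsson \cite{Jo99}]\label{thm:jonsson}
Let $f(z,w)=(p(z),q(z,w))$ be a regular polynomial endomorphism of $\C^2$, and let $z_0$ be a repelling fixed point of $p$. Then $(z_0,w)\in J$ for each $w$ in the Julia set of $q(z_0,\cdot)$.
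\end{theorem}

\section{The Assumptions}\label{sec:assumptions}

The statements of Sections~\ref{sec:subsystems}--\ref{sec:lda} refer to the following list.

\begin{assumptions}\leavevmode
\begin{enumerate}
\item $f$ is a holomorphic endomorphism of $\PP^k$ of degree $d\ge2$, and $T$, $g$, $\mu$, $J$, $\Lambda$, $\cH_a$, $\Omega_n$ are as above.
\item $\phi\in\cH_A$ for some $A>0$, and $\amax$ and $I$ are given by \eqref{eq:rate}.
\end{enumerate}
\end{assumptions}

Since $\phi\circ f^j\in\cH_{Ad^j}$ and $1+\sum_{j<n}d^j\le d^n$, we have
\begin{equation}\label{eq:birkhoff}
S_n\phi+u\in\cH_{Ad^n}\qquad\text{for all }n\in\N\text{ and }u\in\cH_A.
\end{equation}

\section{Subsystems}\label{sec:subsystems}

In Subsection~\ref{sub:def} we define subsystems and an operator that selects the best one. In Subsection~\ref{sub:integral} we estimate this operator. In Subsection~\ref{sub:lln} we derive a conditional law of large numbers, which is needed only in Section~\ref{sec:failure}.

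\subsection{Definition of subsystems}\label{sub:def}

A union of $N$ pairs in the sense of \cite{LSZ23} contains $N$ preimages of a typical point. We keep only this feature.

\begin{definition}
Let $f$ be as in the Assumptions, $n\in\N$, and $1\le N\le d^{kn}$. A \emph{subsystem of $f^n$ of degree $N$} is a choice, for each $y\in\PP^k$, of a subset of $f^{-n}(y)$ with $N$ elements. For continuous $u$ we define
\[
\cR_{n,N}u(y):=\max\Bigl\{\frac1N\sum_{x\in F}u(x):F\subseteq f^{-n}(y),\ \card F=N\Bigr\}.
\]
\end{definition}

For $N=d^{kn}$ we get $\cR_{n,N}=\Lambda^n$. Testing with a set that is optimal for $u_1$ gives
\begin{equation}\label{eq:super}
\cR_{n,N}(u_1+u_2)\ge\cR_{n,N}u_1-\cR_{n,N}(-u_2).
\end{equation}

\begin{lemma}\label{lem:cone}
Let $f$ be as in the Assumptions. Then $\cR_{n,N}$ maps $\cH_{ad^n}$ into $\cH_a$. In particular, $\Lambda^n$ maps $\cH_a$ into $\cH_{ad^{-n}}$.
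\end{lemma}

\begin{proof}
Let $u\in\cH_{ad^n}$. The multiset $f^{-n}(y)$ depends continuously on $y$, so $\cR_{n,N}u$ is continuous. Let $\gamma$ be a continuous local potential of $T$. Near a regular value of $f^n$, each inverse branch $\tau$ of $f^n$ satisfies $\tau^*T=d^{-n}T$, so $u\circ\tau+a\gamma$ is plurisubharmonic. The function $\cR_{n,N}u+a\gamma$ is a finite maximum of averages of these functions. Thus it is plurisubharmonic off the critical values. Being continuous, it is plurisubharmonic across this analytic set as well.
\end{proof}

\subsection{Integral estimates}\label{sub:integral}

\begin{lemma}\label{lem:integral}
Let $f$ be as in the Assumptions. There is $C_1>0$, depending only on $f$, such that the following hold for all $a>0$ and $u\in\cH_a$.
\begin{enumerate}
\item[(i)] If $\sigma$ is a probability measure and $\sigma\le b\mu$, then $\int(\max u-u)\dif\sigma\le C_1a(1+\log b)$.
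\item[(ii)] For all $n$ and $N$, we have $\int\cR_{n,N}(\max u-u)\dif\mu\le C_1an$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v:=\theta(\max u-u)/a$. By Jensen's inequality and Theorem~\ref{thm:moderate},
\[
\int v\dif\sigma\le\log\int e^v\dif\sigma\le\log(C_0b),
\]
which gives (i). A mean over part of a fiber is at most the maximum over the fiber, so $\exp(\cR_{n,N}v)\le d^{kn}\Lambda^n(e^v)$. Jensen's inequality now gives $\int\cR_{n,N}v\dif\mu\le\log(C_0d^{kn})$, which proves (ii).
\end{proof}

\subsection{A conditional law of large numbers}\label{sub:lln}

Conditioning on a future event does not disturb the statistics of the past, provided that the event is at most exponentially unlikely.

\begin{lemma}\label{lem:lln}
Let $f$ be as in the Assumptions, let $b>0$, and let $\cG$ be a neighborhood of $\mu$ in $\cP(J)$. For all large $n$, every Borel set $E$ with $\mu(E)\ge e^{-bn}$ satisfies
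\[
\mu\bigl(\{\emp_n\in\cG\}\cap f^{-n}(E)\bigr)\ge\tfrac34\mu(E).
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the measure $\mu$ conditioned on $f^{-n}(E)$. If $\psi$ is $C^2$ and $a$ is large, then $\psi-ag$ and $-ag$ lie in $\cH_a$. So Green-plurisubharmonic functions span a dense space of continuous functions. By Chebyshev's inequality, it suffices to prove that $\int(S_nu)^2\dif\sigma=O(n\log n)$, uniformly in $E$, for each $u\in\cH_a$ with $\int u\dif\mu=0$.

Let $0\le i\le j<n$ and $u_{j-i}:=\Lambda^{j-i}u$. Then
\[
\int(u\circ f^i)(u\circ f^j)\dif\sigma=\int u_{j-i}\cdot u\dif\sigma',
\]
where $\sigma'$ is the measure $\mu$ conditioned on $f^{-(n-j)}(E)$. Note that $\sigma'\le e^{bn}\mu$. The function $u_{j-i}$ lies in $\cH_{ad^{i-j}}$ by Lemma~\ref{lem:cone}, and its $\mu$-integral is zero. Hence
\[
0\le\max u_{j-i}\le C_1ad^{i-j}
\]
by Lemma~\ref{lem:integral}~(i) applied to $\mu$. The same statement applied to $\sigma'$ gives $\int|u_{j-i}|\dif\sigma'\le Cnd^{i-j}$. Each correlation is therefore at most $C\min\{1,nd^{i-j}\}$ in absolute value. Summing over $i$ and $j$ completes the proof.
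\end{proof}

\section{Thermodynamic formalism for Green-plurisubharmonic potentials}\label{sec:pressure}

The aim of this section is the following theorem. We prove it after two lemmas that compare $\Omega_n^k$ with $d^{kn}\mu$ in opposite directions.

\begin{theorem}\label{thm:pressure}
Let $f$ and $\phi$ be as in the Assumptions. Then
\[
\lim_{n\to\infty}\frac1n\log\int e^{S_n\phi}\dif\mu=P(f|_J,\phi)-k\log d=P(f,\phi)-k\log d.
\]
\end{theorem}

\begin{lemma}\label{lem:bowen}
Let $f$ be as in the Assumptions, and let $\varepsilon>0$. For each small enough $\delta>0$ there is $C>0$ such that $\mu(B_n(x,\delta))\le Ce^{\varepsilon n}d^{-kn}$ for all $x$ and $n$.
\end{lemma}

\begin{proof}
Fix $1\le i\le k$. For $0\le j\le n$, choose a smooth function $\zeta_j\colon\PP^k\to[0,1]$ that equals $1$ on the ball of radius $i\delta$ about $f^j(x)$ and is supported in the open ball of radius $(i+1)\delta$. We may assume that its $C^2$ norm is bounded in terms of $\delta$ only. Put $\zeta:=\prod_{j=0}^n\zeta_j\circ f^j$. By the Leibniz rule and the Cauchy--Schwarz inequality,
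\[
-C(n+1)\Omega_n\le\ddc\zeta\le C(n+1)\Omega_n.
\]
Let $\Theta:=T^{k-i}\wedge\Omega_n^{i-1}$. Since $d^nT=(f^n)^*\omega+\ddc(g\circ f^n)$, we get
\[
d^n\int\zeta\,T\wedge\Theta=\int\zeta\,(f^n)^*\omega\wedge\Theta+\int(g\circ f^n)\,\ddc\zeta\wedge\Theta.
\]
It follows that
\[
d^n\int_{B_n(x,i\delta)}T^{k-i+1}\wedge\Omega_n^{i-1}\le C(n+1)\int_{B_n(x,(i+1)\delta)}T^{k-i}\wedge\Omega_n^i.
\]
Combining these inequalities for $i=1,\dots,k$ gives
\[
d^{kn}\mu(B_n(x,\delta))\le C(n+1)^k\int_{B_n(x,(k+1)\delta)}\Omega_n^k.
\]
Now apply Theorem~\ref{thm:volume}~(ii) with $\varepsilon/2$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $f$ and $\phi$ be as in the Assumptions. There is $C>0$ such that for all $n\in\N$,
\[
\int e^{S_n\phi}\,\Omega_n^k\le C(n+1)^kd^{kn}\int e^{S_n\phi}\dif\mu.
\]
\end{lemma}

\begin{proof}
Let $\Theta:=T^i\wedge\Omega_n^{k-1-i}$ with $0\le i<k$. Fix $0\le j\le n$ and put $v:=S_n\phi-g\circ f^j$. We first note that
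\begin{equation}\label{eq:stokes}
\int e^v\,\ddc v\wedge\Theta\le0.
\end{equation}
For a smooth function $v$, the left-hand side equals $-\int e^v\,dv\wedge d^cv\wedge\Theta$ by Stokes' theorem. Our $v$ is a difference of two continuous quasi-plurisubharmonic functions. Approximate both uniformly by smooth functions, keeping a uniform lower bound on their $\ddc$. The corresponding measures $\ddc v\wedge\Theta$ converge weakly with bounded total variation, and the functions $e^v$ converge uniformly. This proves \eqref{eq:stokes}.

By \eqref{eq:birkhoff} and the identity $\ddc(g\circ f^j)=d^jT-(f^j)^*\omega$,
\[
(f^j)^*\omega\le\ddc v+(A+1)d^nT.
\]
Multiply by $e^v\Theta$ and integrate. Using \eqref{eq:stokes} and $|v-S_n\phi|\le\|g\|_\infty$, and summing over $j$, we obtain
\[
\int e^{S_n\phi}\,\Omega_n\wedge\Theta\le C(n+1)d^n\int e^{S_n\phi}\,T\wedge\Theta.
\]
The lemma follows by applying this for $i=0,\dots,k-1$.
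\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pressure}]
Let $\varepsilon>0$. Take $\delta$ so small that Lemma~\ref{lem:bowen} applies and that $|\phi(x)-\phi(y)|\le\varepsilon$ whenever $\dist(x,y)<\delta$.

If $E$ is a maximal $(n,\delta)$-separated subset of $J$, then the balls $B_n(x,\delta)$, $x\in E$, cover $J$. Hence
\[
\int e^{S_n\phi}\dif\mu\le Ce^{2\varepsilon n}d^{-kn}\sum_{x\in E}e^{S_n\phi(x)}.
\]
Since $\varepsilon$ is arbitrary, the upper limit of $\frac1n\log\int e^{S_n\phi}\dif\mu$ is at most $P(f|_J,\phi)-k\log d$.

If $E$ is any $(n,2\delta)$-separated subset of $\PP^k$, then the balls $B_n(x,\delta)$, $x\in E$, are disjoint. Theorem~\ref{thm:volume}~(i) and Lemma~\ref{lem:compare} give
\[
\sum_{x\in E}e^{S_n\phi(x)}\le Ce^{\varepsilon n}\int e^{S_n\phi}\,\Omega_n^k\le Ce^{\varepsilon n}(n+1)^kd^{kn}\int e^{S_n\phi}\dif\mu.
\]
Letting $\delta\to0$ and then $\varepsilon\to0$, we see that the lower limit is at least $P(f,\phi)-k\log d$. Finally, $P(f|_J,\phi)\le P(f,\phi)$.
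\end{proof}

\section{Large deviation asymptotics}\label{sec:lda}

We record the properties of the rate function in Subsection~\ref{sub:rate}. The concatenation of subsystems is carried out in Subsection~\ref{sub:key}, and Theorem~\ref{thm:positive} is deduced from it in Subsection~\ref{sub:proofpos}.

\subsection{The rate function}\label{sub:rate}

For $t\ge0$ put $\Pi(t):=P(f|_J,t\phi)-k\log d$.

\begin{proposition}\label{prop:rate}
Let $f$ and $\phi$ be as in the Assumptions. The function $I$ is convex and non-decreasing. It vanishes for $\alpha\le\int\phi\dif\mu$, and it is finite and continuous on $(-\infty,\amax)$. For each $t\ge0$,
\begin{equation}\label{eq:Pi}
\Pi(t)=\sup_{\alpha\in\R}\bigl(t\alpha-I(\alpha)\bigr)=\lim_{n\to\infty}\frac1n\log\int e^{tS_n\phi}\dif\mu.
\end{equation}
\end{proposition}

\begin{proof}
The first assertions hold because entropy is affine and attains its maximum $k\log d$ at $\mu$. The first equality in \eqref{eq:Pi} is the Variational Principle. The second is Theorem~\ref{thm:pressure} applied to $t\phi$.
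\end{proof}

\subsection{Key bounds}\label{sub:key}

Define
\[
p_n(\alpha):=\mu\{S_n\phi\ge n\alpha\},\qquad
\pi_n(\alpha):=d^{-kn}\max_{y\in\PP^k}\card\{x\in f^{-n}(y):S_n\phi(x)\ge n\alpha\}.
\]
By \eqref{eq:count} we have $p_n(\alpha)\le\pi_n(\alpha)$. The next proposition is a converse at later times.

\begin{proposition}[Key bounds]\label{prop:key}
Let $f$ and $\phi$ be as in the Assumptions. There is $C_2>0$ with the following property. Let $n,l\in\N$ and $\alpha_1,\dots,\alpha_l\in\R$, and put $m:=\lceil\log n/\log d\rceil$ and $L:=l(n+m)$. Then
\[
\mu\Bigl\{S_L\phi\ge n\sum_{j=1}^l\alpha_j-C_2\,l\log(n+1)\Bigr\}\ge\frac1{C_2L}\prod_{j=1}^l\pi_n(\alpha_j).
\]
\end{proposition}

\begin{proof}
We may assume that all the integers $N_j:=d^{kn}\pi_n(\alpha_j)$ are positive. Define
\[
W_0:=0,\qquad W_j:=\cR_{n,N_j}\bigl(S_n\phi+\Lambda^mW_{j-1}\bigr)\quad(1\le j\le l).
\]
By \eqref{eq:birkhoff}, Lemma~\ref{lem:cone}, and induction, $W_j\in\cH_A$. Since $d^m\ge n$, we also have $\Lambda^mW_j\in\cH_{A/n}$.

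\smallskip
\emph{Claim 1.} For $1\le j\le l$, we have $\int W_j\dif\mu\ge\int W_{j-1}\dif\mu+n\alpha_j-2C_1A$.
\smallskip

Put $u:=\Lambda^mW_{j-1}$. By \eqref{eq:super},
\[
W_j\ge\cR_{n,N_j}(S_n\phi)+\max u-\cR_{n,N_j}(\max u-u).
\]
The first term lies in $\cH_A$, and its maximum is at least $n\alpha_j$ by the choice of $N_j$. By Lemma~\ref{lem:integral}~(i), its integral is at least $n\alpha_j-C_1A$. The second term is at least $\int u\dif\mu=\int W_{j-1}\dif\mu$. The integral of $\cR_{n,N_j}(\max u-u)$ is at most $C_1A$ by Lemma~\ref{lem:integral}~(ii), because $u\in\cH_{A/n}$. This proves Claim~1.

\smallskip
\emph{Claim 2.} For $1\le j\le l$ there is a subsystem $y\mapsto F_j(y)$ of $f^{j(n+m)}$, of degree $\prod_{i\le j}N_id^{km}$, such that the mean of $S_{j(n+m)}\phi$ over $F_j(y)$ is at least $W_j(y)-jm\|\phi\|_\infty$.
\smallskip

Put $F_0(y):=\{y\}$. Given $F_{j-1}$, choose a set $F\subseteq f^{-n}(y)$ that realizes the maximum in the definition of $W_j(y)$. Let $F_j(y)$ be the union of the multisets $F_{j-1}(x')$ over all $x\in F$ and $x'\in f^{-m}(x)$. For $x''\in F_{j-1}(x')$,
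\[
S_{j(n+m)}\phi(x'')=S_{(j-1)(n+m)}\phi(x'')+S_m\phi(x')+S_n\phi(x).
\]
Taking means proves Claim~2 by induction.

\smallskip
By Lemma~\ref{lem:integral}~(i) and Markov's inequality, the set $Y:=\{W_l\ge\max W_l-2C_1A\}$ has $\mu(Y)\ge1/2$. Let $y\in Y$. By the two claims, the mean $\overline S$ of $S_L\phi$ over $F_l(y)$ satisfies
\[
\overline S-1\ge n\sum_{j=1}^l\alpha_j-2C_1A(l+1)-lm\|\phi\|_\infty-1\ge n\sum_{j=1}^l\alpha_j-C_2\,l\log(n+1)
\]
for a suitable $C_2$. Since $|S_L\phi|\le L\|\phi\|_\infty$, the proportion of points of $F_l(y)$ with $S_L\phi\ge\overline S-1$ is at least $(2L\|\phi\|_\infty+1)^{-1}$. Moreover,
\[
d^{-kL}\card F_l(y)=\prod_{j=1}^l\pi_n(\alpha_j).
\]
The proposition now follows from \eqref{eq:count}, after enlarging $C_2$.
\end{proof}

\subsection{Proof of the large deviation asymptotics}\label{sub:proofpos}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
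Define
\[
H(\alpha):=\inf_{\varepsilon>0}\,\liminf_{n\to\infty}\frac1n\log p_n(\alpha-\varepsilon)\in[-\infty,0].
\]
This function is non-increasing and left-continuous, hence upper semi-continuous. It vanishes for $\alpha\le-\|\phi\|_\infty$.

\smallskip
\emph{Claim.} Suppose that $\pi_n(\alpha')\ge e^{n\beta'}$ and $\pi_n(\alpha'')\ge e^{n\beta''}$ hold simultaneously for infinitely many $n$, where $\beta',\beta''\le0$. Then for each $t\in[0,1]$,
\[
H\bigl(t\alpha'+(1-t)\alpha''\bigr)\ge t\beta'+(1-t)\beta''.
\]

Put $\alpha:=t\alpha'+(1-t)\alpha''$ and let $\varepsilon>0$. Fix one such $n$ so large that
\[
\frac{n\alpha-C_2\log(n+1)}{n+m}>\alpha-\varepsilon,
\]
with $m$ as in Proposition~\ref{prop:key}. For large $L'\in\N$, let $l:=\lfloor L'/(n+m)\rfloor$. Apply Proposition~\ref{prop:key} with $\lfloor tl\rfloor$ of the $\alpha_j$ equal to $\alpha'$ and the others equal to $\alpha''$. Since $S_{L'}\phi\ge S_L\phi-(n+m)\|\phi\|_\infty$, we get
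\[
\liminf_{L'\to\infty}\frac1{L'}\log p_{L'}(\alpha-\varepsilon)\ge\frac n{n+m}\bigl(t\beta'+(1-t)\beta''\bigr)\ge t\beta'+(1-t)\beta''.
\]
This proves the claim.

\smallskip
Recall that $p_n\le\pi_n$. Taking $\alpha'=\alpha''$ in the claim gives
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\frac1n\log p_n(\alpha)\le H(\alpha).
\end{equation}
Next suppose that $H(\alpha')$ and $H(\alpha'')$ are finite. The claim applies to $\alpha'-\varepsilon$ and $\alpha''-\varepsilon$, with $\beta'=H(\alpha')-\varepsilon$ and $\beta''=H(\alpha'')-\varepsilon$. Letting $\varepsilon\to0$ shows that $H$ is concave.

Let $t\ge0$. By Markov's inequality and \eqref{eq:Pi}, we have $H(\alpha)\le\Pi(t)-t\alpha$. Conversely, cover the range of $\phi$ by finitely many intervals $[a_i,a_i+\varepsilon]$. Then
\[
\int e^{tS_n\phi}\dif\mu\le\sum_ie^{tn(a_i+\varepsilon)}p_n(a_i).
\]
Together with \eqref{eq:limsup}, this gives $\Pi(t)=\sup_\alpha(t\alpha+H(\alpha))$.

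By Proposition~\ref{prop:rate}, the convex functions $-H$ and $I$ thus have the same Legendre transform for $t\ge0$. For $t<0$ both transforms equal $+\infty$. Hence $-H$ is the lower semi-continuous envelope of $I$, and $H=-I$ on $(-\infty,\amax)$. For $\alpha<\alpha+\varepsilon<\amax$ we obtain
\[
-I(\alpha+\varepsilon)\le\liminf_{n\to\infty}\frac1n\log p_n(\alpha)\le\limsup_{n\to\infty}\frac1n\log p_n(\alpha)\le-I(\alpha).
\]
Since $I$ is continuous at $\alpha$, this proves \eqref{eq:limit}.

It remains to prove the second inequality in \eqref{eq:uniform}. Let $t\ge0$ be a subgradient of $I$ at $\alpha$, so that $\Pi(t)=t\alpha-I(\alpha)$. Fix $n$, and apply Proposition~\ref{prop:key} with all $\alpha_j=\alpha$. By Markov's inequality,
\[
\frac{\pi_n(\alpha)^l}{C_2L}\le\exp\bigl(-tl(n\alpha-C_2\log(n+1))\bigr)\int e^{tS_L\phi}\dif\mu.
\]
Take logarithms, divide by $l$, and let $l\to\infty$. By \eqref{eq:Pi},
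\[
\log\pi_n(\alpha)\le-nI(\alpha)+m\Pi(t)+tC_2\log(n+1).
\]
Since $m=O(\log(n+1))$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Choose $c>0$ such that $\phi$ is defined near $\{G\le2c\}$, and $b>0$ such that $|\phi|<b$ on this set. Put $A:=2b/c$. Let
\[
\widetilde\phi:=\max\{\phi-AG,\,-b\}\quad\text{on }\{G<2c\},
\]
and $\widetilde\phi:=-b$ elsewhere in $\PP^k$. Then $\widetilde\phi=-b$ outside $\{G<c\}$. Also $\widetilde\phi+AG=\max\{\phi,AG-b\}$ is plurisubharmonic on $\{G<2c\}$. Thus $\widetilde\phi\in\cH_A$. Since $\widetilde\phi=\phi$ on $K\supseteq J$, Theorem~\ref{thm:positive} applies.
\end{proof}

\section{Failure of the large deviation principle}\label{sec:failure}

In this section we prove Theorem~\ref{thm:failure}. Subsection~\ref{sub:maps} defines a family of skew products of $\C^2$. Subsection~\ref{sub:tiles} selects a member of the family and builds a subsystem of tiles for it. The measure of the set of points that stay long near the saddle is estimated in Subsection~\ref{sub:stays}, and the proof is completed in Subsection~\ref{sub:proofneg}.

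\subsection{The skew products}\label{sub:maps}

Fix $d\ge2$. Put
\[
s:=1/10,\qquad\kappa:=\log(1/s),\qquad h(w):=w^d+sw.
\]
The disk $\{|w|^{d-1}<1-s\}$ lies in the basin of $0$ and contains all finite critical points of $h$. The points with $|w|^{d-1}>1+s$ escape. Hence the Julia set $J_h$ is a Jordan curve, on which $h$ is conjugate to multiplication by $d$ on $\R/\mathbb Z$. On $J_h$ we have
\begin{equation}\label{eq:Jh}
0.9\le|w|\le1.1\qquad\text{and}\qquad|h'(w)|\ge d(1-s)-s\ge1.7.
\end{equation}

\begin{lemma}\label{lem:irregular}
There exist $v\in J_h$ and $0<\chi_1<\chi_2$ such that $\chi_1$ and $\chi_2$ are both limit points of $\frac1m\log|(h^m)'(v)|$ as $m\to\infty$. If $d=2$, we can also arrange that the closure $\cO$ of the orbit of $v$ does not contain $-1$.
\end{lemma}

\begin{proof}
The fixed point $(1-s)^{1/(d-1)}$ has multiplier $d(1-s)+s<d$. The equilibrium measure of $h$ has Lyapunov exponent $\log d$, because $J_h$ is connected. So the continuous function $\xi\mapsto\int\log|h'|\dif\xi$ on $\cM(J_h,h)$ is not constant. Measures on cycles of period greater than $1$ are dense in $\cM(J_h,h)$. Hence two such cycles have different exponents $\chi_1<\chi_2$.

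Each of these cycles is given by a non-constant word in base $d$. Let the angle of $v$ be obtained by writing powers of the two words alternately, with rapidly increasing exponents. At the ends of the blocks, the empirical measures of $v$ approach the two periodic measures in turn. This gives the first assertion.

If $d=2$, then $h(-1)=1-s$, so $-1$ has angle $1/2$. The runs of equal digits in the expansion of the angle of $v$ have bounded length. So its orbit stays away from the angle $1/2$.
\end{proof}

Fix such a point $v$. Put $v_0:=0$, $v_j:=h^{j-1}(v)$ for $j\ge1$, and
\[
X_m:=\sum_{j=1}^m\log|h'(v_j)|=\log|(h^m)'(v)|.
\]
Choose $\eta\in(0,1/10)$ so small that
\begin{equation}\label{eq:rhos}
\rho_1:=2\Bigl(1+\frac{\kappa+\eta}{\chi_2-\eta}\Bigr)\log d\ <\ \rho_3:=2\Bigl(1+\frac{\kappa-\eta}{\chi_1+\eta}\Bigr)\log d,
\end{equation}
and fix $\rho_2\in(\rho_1,\rho_3)$. Next choose $r\in(0,1/10)$ such that
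\begin{equation}\label{eq:r}
|h'(w)/h'(v_j)-1|\le\eta/4\qquad\text{whenever }j\ge0\text{ and }|w-v_j|\le2r.
\end{equation}
If $d=2$, we also require that $|w+1|>4r$ for all $w\in\cO$.

Our maps depend on a large constant $M$, a larger constant $R$, and a parameter $\lambda\in\C$ with $|\lambda|\le2$, chosen in this order. Let $b$ and $c$ be the polynomials of degree at most $d-1$ with
\[
(b(i),c(i))=\begin{cases}(s,0)&\text{if }i=0,\\(-M,\lambda)&\text{if }i=1,\\(0,M)&\text{if }2\le i\le d-1.\end{cases}
\]
Define $f(z,w):=(p(z),q(z,w))$, where
\[
p(z):=z+R\prod_{i=0}^{d-1}(z-i),\qquad q(z,w):=w^d+b(z)w+c(z).
\]
The terms of degree $d$ vanish simultaneously only at the origin, so $f$ is regular of degree $d$. Note that $q(0,\cdot)=h$ and $f(0,0)=(0,0)$.

Below, the constants in $O(1/R)$ depend only on $d$ and $M$. Let $D:=\{|z|<d\}$. For large $R$, the map $p$ has $d$ inverse branches $\tau_0,\dots,\tau_{d-1}$ on $D$, with
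\[
\tau_i(i)=i\qquad\text{and}\qquad|\tau_i'|=O(1/R).
\]
Put $Z_i:=\tau_i(D)\subseteq D$. We take $R$ so large that $|\tau_i'|\le1/2$, and that $|b-b(i)|\le1$ and $|c-c(i)|\le1$ on $Z_i$. Since $|p(z)|\ge(R-1)|z|$ outside $D$, each $(z,w)\in K$ has $z\in\bigcup_iZ_i$.

\begin{lemma}\label{lem:survive}
The following holds if $M$ is large enough. Suppose that $(z,w)\in K$, $|w|\le2$, and $z\notin Z_0$. Then $z\in Z_1$. Moreover, either $|w|<r$, or $d=2$ and $|w+1|<r$.
\end{lemma}

\begin{proof}
We first show that each $(z,w)\in K$ satisfies
\begin{equation}\label{eq:heights}
|w|\le3\sqrt M,\qquad\text{or}\qquad d=2\text{ and }|w-M|\le3\sqrt M.
\end{equation}
On $\bigcup_iZ_i$ we have $|b|,|c|\le M+1$. So $|q(z,w)|\ge2|w|$ if $|w|^{d-1}\ge4M$. Thus $|w|^{d-1}<4M$ on $K$, which proves \eqref{eq:heights} for $d\ge3$. For $d=2$ we apply this bound to both $w$ and $q(z,w)$. If $z\in Z_0$, we get $|w|^2-2|w|-1\le4M$. If $z\in Z_1$, we get $|w|\,|w-M|\le4M+|w|+3\le9M$. In both cases \eqref{eq:heights} follows.

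Now let $(z,w)$ be as in the lemma. Then $w':=q(z,w)$ satisfies \eqref{eq:heights}. If $z\in Z_i$ with $i\ge2$, then $d\ge3$ and $|w'-M|\le2^d+3$, which is impossible for large $M$. So $z\in Z_1$, and $|w'+Mw|\le2^d+5$. By \eqref{eq:heights}, either $|w|$, or $|w+1|$ in the case $d=2$, is at most $(3\sqrt M+2^d+5)/M$. This is less than $r$ for large $M$.
\end{proof}

We fix $M$ as in Lemma~\ref{lem:survive}, and such that also $M\ge2(d+1)/\eta$.

\subsection{Tile structures}\label{sub:tiles}

For a holomorphic function $\psi$ on $D$ and $i\in\{0,1\}$, put
\[
\Gamma_i\psi(z):=q\bigl(\tau_i(z),\psi(\tau_i(z))\bigr).
\]
Thus $f$ maps the graph of $\psi$ over $Z_i$ onto the graph of $\Gamma_i\psi$ over $D$. The graph of $\psi_0$ in the next lemma is a local unstable manifold of the origin.

\begin{lemma}\label{lem:graphs}
For each large enough $R$ there exist $\lambda$ with $|\lambda|<2$ and holomorphic functions $\psi_j$ on $D$, $j\ge0$, such that
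\[
\Gamma_0\psi_0=\psi_0,\qquad\Gamma_1\psi_0=\psi_1,\qquad\Gamma_0\psi_j=\psi_{j+1}\quad(j\ge1),
\]
and such that $\psi_j(0)=v_j$, $|\psi_j'|\le1$, and $|\psi_j-v_j|\le r/2$ on $D$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Suppose that $|\psi(0)|\le2$ and $|\psi'|\le1$ on $D$. Then $|\psi|\le d+2$, and the chain rule gives $|(\Gamma_i\psi)'|=O(1/R)$. Take $R$ so large that this bound is at most $r/(2d)$. Then $\Gamma_i\psi$ differs from its value at $0$ by at most $r/2$ on $D$. Also, $\Gamma_0\psi(0)=h(\psi(0))$.

It follows that $\Gamma_0$ preserves the set of $\psi$ with $\psi(0)=0$ and $|\psi'|\le1$, which is complete in the uniform norm. For such $\psi$, the graph over $Z_0$ lies within $O(1/R)$ of the origin, where $|\partial_wq|\le1/2$. So $\Gamma_0$ is a contraction of this set. Its fixed point $\psi_0$ is the uniform limit of $\Gamma_0^n(0)$, hence holomorphic in $\lambda$, and $\psi_0=O(1/R)$.

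Put $\psi_1:=\Gamma_1\psi_0$. Then $\psi_1(0)$ is holomorphic in $\lambda$ and equals $\lambda+O(1/R)$. Since $|v|\le1.1$, Rouch\'e's theorem on the circle $|\lambda|=3/2$ gives a value of $\lambda$ with $\psi_1(0)=v$. For this $\lambda$, define $\psi_{j+1}:=\Gamma_0\psi_j$ for $j\ge1$. The remaining assertions follow by induction from the first paragraph.
\end{proof}

With this $\lambda$, define the \emph{tubes}
\[
Q_j:=\{(z,w):z\in D,\ |w-\psi_j(z)|<r\},\qquad j\ge0,
\]
and the \emph{tiles}
\[
U:=Q_0\cap\{z\in Z_0\},\qquad V_0:=Q_0\cap\{z\in Z_1\},\qquad V_j:=Q_j\cap\{z\in Z_0\}\quad(j\ge1).
\]
The restriction of $f$ to the union of these tiles plays the role of a subsystem in the sense of \cite{LSZ23}. For $z\in D$, we call $|w-\psi_j(z)|$ the \emph{$j$-height} of $(z,w)$. Each tile has a \emph{source} index $j$, a \emph{target} index $j'$, and a \emph{slope} $\sigma$, given by
\[
(j,j',\sigma):=\begin{cases}(0,0,s)&\text{for }U,\\(0,1,M)&\text{for }V_0,\\(j,j+1,|h'(v_j)|)&\text{for }V_j,\ j\ge1.\end{cases}
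\]

\begin{lemma}\label{lem:tiles}
If $R$ is large enough, then the following hold.
\begin{enumerate}
\item[(i)] The map $f$ is injective on each tile. For $x$ in the tile, the $j'$-height of $f(x)$ lies between $\sigma e^{-\eta}$ and $\sigma e^{\eta}$ times the $j$-height of $x$.
\item[(ii)] The image of a tile contains all points of $D\times\C$ with $j'$-height less than $\sigma e^{-\eta}r$.
\item[(iii)] We have $K\cap Q_0\subseteq U\cup V_0$, and $K\cap Q_j\subseteq V_j$ for $j\ge1$. No $V_j$ meets $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $Q_j$ we have $|w-v_j|<2r$. On $U$ and on $V_j$, $j\ge1$, we have $\partial_wq=h'(w)+O(1/R)$. So \eqref{eq:r} gives $|\partial_wq/h'(v_j)-1|\le\eta/2$ for large $R$. On $V_0$ we have $|\partial_wq/(-M)-1|\le(d+1)/M\le\eta/2$.

Fix a tile and a point $z$ of its base $Z_i$. By Lemma~\ref{lem:graphs}, the function
\[
F(\zeta):=q(z,\psi_j(z)+\zeta)-\psi_{j'}(p(z)),\qquad|\zeta|<r,
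\]
vanishes at $0$. Its derivative differs from a constant of modulus $\sigma$ by at most $\sigma\eta/2$. Hence $F$ is injective and $\sigma e^{-\eta}|\zeta|\le|F(\zeta)|\le\sigma e^{\eta}|\zeta|$. It follows that the image of $F$ contains the disk of radius $\sigma e^{-\eta}r$ about $0$. Since $p\colon Z_i\to D$ is bijective, we obtain (i) and (ii).

On $Q_j$ with $j\ge1$ we have $0.7\le|w|\le1.3$ by \eqref{eq:Jh}, and $|w+1|>2r$ if $d=2$. On $Q_0$ we have $|w|<0.2$. So (iii) follows from Lemma~\ref{lem:survive}.
\end{proof}

The map $f$ is now fixed.

\subsection{Long stays near the saddle}\label{sub:stays}

For $a\in\N$, consider the open neighborhood of the origin
\[
E_a:=\{x:f^j(x)\in U\text{ for }0\le j<a\}.
\]
Let $m(a)$ be the largest $m\ge1$ such that
\begin{equation}\label{eq:ma}
\log M+X_m+(m+1)\eta\le a(\kappa-\eta),
\end{equation}
and let $m(a):=0$ if there is none. The function $m(a)$ is non-decreasing. Since $X_m=O(m)$, there is $c_1>0$ such that $m(a)\ge2c_1a$ for all large $a$.

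\begin{proposition}\label{prop:stays}
The following statements hold.
\begin{enumerate}
\item[(i)] If $x\in K\cap(E_a\setminus E_{a+1})$, then $f^{a+j}(x)\in V_j$ for $0\le j\le m(a)$.
\item[(ii)] We have
\[
\liminf_{a\to\infty}\frac1a\log\mu(E_a)\le-\rho_3\qquad\text{and}\qquad\limsup_{a\to\infty}\frac1a\log\mu(E_a)\ge-\rho_1.
\]
\item[(iii)] The sums $\sum_{j<a}\|f^j(x)\|$ are bounded uniformly in $a\in\N$ and $x\in E_a$. The origin belongs to $J$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{lem:tiles}~(i), the point $f^a(x)$ has $0$-height less than $re^{-a(\kappa-\eta)}$. It lies in $K\setminus U$, hence in $V_0$ by Lemma~\ref{lem:tiles}~(iii). Suppose that $1\le j\le m(a)$ and $f^{a+i}(x)\in V_i$ for all $i<j$. Then the $j$-height of $f^{a+j}(x)$ is less than
\[
r\exp\bigl(-a(\kappa-\eta)+\log M+X_{j-1}+j\eta\bigr)\le r.
\]
So this point lies in $K\cap Q_j\subseteq V_j$.

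\smallskip
(ii) By (i) and Lemma~\ref{lem:tiles}~(i), the map $f^{a+m(a)}$ is injective on $K\cap(E_a\setminus E_{a+1})$, and $f^a$ is injective on $E_a$. Critical values have measure zero, so \eqref{eq:count} gives
\[
\mu(E_a\setminus E_{a+1})\le d^{-2(a+m(a))}\qquad\text{and}\qquad\mu\Bigl(\bigcap_aE_a\Bigr)=0.
\]
Summing, we get $\mu(E_a)\le2d^{-2(a+m(a))}$.

Let $m\to\infty$ along a sequence with $X_m/m\to\chi_1$, and let $a$ be the least integer satisfying \eqref{eq:ma}. Then $m(a)\ge m$ and $m/a\to(\kappa-\eta)/(\chi_1+\eta)$. By \eqref{eq:rhos}, this proves the first inequality.

For the second, suppose that $a,m\in\N$ satisfy
\begin{equation}\label{eq:lower}
a(\kappa+\eta)\le X_m-m\eta,
\end{equation}
and let $y\in Q_{m+1}$. Each $V_j$ has $\sigma e^{-\eta}>1$. So by Lemma~\ref{lem:tiles} we can pull $y$ back successively through $V_m,\dots,V_0$. We obtain a point of $V_0$ with $0$-height less than
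\[
re^{-X_m+m\eta}\le r(se^{-\eta})^a.
\]
By the same lemma, this point can be pulled back $a$ more times through $U$. Thus each $y\in Q_{m+1}$ has a preimage in $E_a$ under $f^{a+m+1}$.

The tube $Q_{m+1}$ contains the ball of radius $r/2$ about $(0,v_{m+1})$. By Theorem~\ref{thm:jonsson}, this center lies in the compact set $J$. Hence $\mu(Q_{m+1})\ge c_2$ for some $c_2>0$ independent of $m$. By \eqref{eq:count},
\[
\mu(E_a)\ge c_2\,d^{-2(a+m+1)}.
\]
Now let $m\to\infty$ along a sequence with $X_m/m\to\chi_2$, and let $a$ be the largest integer satisfying \eqref{eq:lower}. Then $m/a\to(\kappa+\eta)/(\chi_2-\eta)$, and the second inequality follows from \eqref{eq:rhos}.

\smallskip
(iii) Let $x\in E_a$ and $(z_j,w_j):=f^j(x)$. For $j<a$ we have $z_j=\tau_0^{a-j}(z_a)$, so $|z_j|\le2^{j-a}d$. Moreover,
\[
|w_j|\le|\psi_0(z_j)|+r(se^\eta)^j\le|z_j|+2^{-j}.
\]
This gives the uniform bound. By (ii), the set $E_a$ meets $J$ for arbitrarily large $a$. Taking $j=\lfloor a/2\rfloor$, we see that $J$ has points arbitrarily close to the origin.
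\end{proof}

\subsection{Proof of the failure}\label{sub:proofneg}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
We first treat $k=2$. Let $f$ be the map constructed above, and let $\nu:=\delta_0$ be the Dirac measure at the origin. Fix $t\in(0,1]$.

\smallskip
\emph{Step 1: the upper limit in (i).} Let $\cG$ be a neighborhood of $\nu_t$. Put $a:=\lfloor tn\rfloor$ and $n':=n-a$. As $n$ varies, $a$ takes every positive integer value. So by Proposition~\ref{prop:stays}~(ii) we can let $n\to\infty$ along a sequence on which
\[
\mu(E_a)\ge e^{-(\rho_1+o(1))a}.
\]
For $x\in J\cap f^{-n'}(E_a)$, the measure $\emp_a(f^{n'}(x))$ tends to $\delta_0$ uniformly, by Proposition~\ref{prop:stays}~(iii). If $t=1$, this gives $\mu\{\emp_n\in\cG\}\ge\mu(E_a)$ for large $n$.

If $t<1$, then $\mu(E_a)\ge e^{-Cn'}$. By Lemma~\ref{lem:lln}, the measure $\emp_{n'}(x)$ lies in any prescribed neighborhood of $\mu$ for at least three quarters of the measure of $f^{-n'}(E_a)$, once $n$ is large. Since
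\[
\emp_n(x)=\frac{n'}n\,\emp_{n'}(x)+\frac an\,\emp_a(f^{n'}(x)),
\]
we get $\mu\{\emp_n\in\cG\}\ge\frac34\mu(E_a)$. In both cases the upper limit is at least $-t\rho_1$.

\smallskip
\emph{Step 2: the lower limit in (i).} Choose $\varepsilon>0$ so small that $t':=t-\varepsilon-\varepsilon/c_1$ satisfies $t'\rho_3>t\rho_2$. For $l\in\N$, consider the closed set
\[
Y_l:=\{(z,w):|z|\le2^{-l}d,\ |w|\ge1/2\}.
\]
The line $\{z=0\}$ has measure zero, so we can fix $l$ with $\mu(Y_l)<\varepsilon$. Then fix $a_0$ such that $m(a)-l\ge c_1a$ for all $a\ge a_0$. The set
\[
\cG:=\{\xi\in\cP(J):\xi(E_{a_0})>t-\varepsilon,\ \xi(Y_l)<\varepsilon\}
\]
is open and contains $\nu_t$.

For $x\in J$, a \emph{long stay} is a maximal interval of times $j\ge0$ with $f^j(x)\in U$ whose length is at least $a_0$, possibly infinite. By Proposition~\ref{prop:stays}~(i), a long stay of finite length $a$ is followed immediately by visits to $V_0,V_1,\dots,V_{m(a)}$, none of which meets $U$. For $1\le j\le m(a)-l$, the visit to $V_j$ is a visit to $Y_l$. Indeed, $|w|\ge0.7$ on $V_j$, and the first coordinate remains in $Z_0$ for at least $l$ consecutive times. Thus at least $c_1a$ visits to $Y_l$ occur before the orbit returns to $U$.

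Suppose that $\emp_n(x)\in\cG$. More than $(t-\varepsilon)n$ of the times $j<n$ belong to long stays, and fewer than $\varepsilon n$ of them are visits to $Y_l$. Consider the long stays that begin before time $n$. For all but the last one, the subsequent visits to $Y_l$ occur before time $n$. So these stays have total length at most $\varepsilon n/c_1$. Hence the last one contains at least $t'n$ of the times $j<n$.

In particular, $f^j(x)\in E_{\lfloor t'n\rfloor}$ for some $j<n$. By the invariance of $\mu$,
\[
\mu\{\emp_n\in\cG\}\le n\,\mu(E_{\lfloor t'n\rfloor}).
\]
Since $\lfloor t'n\rfloor$ takes every positive integer value, Proposition~\ref{prop:stays}~(ii) shows that the lower limit is at most $-t'\rho_3<-t\rho_2$.

\smallskip
\emph{Step 3: statement (ii).} For each $\alpha>0$, the set $\{\xi\in\cP(J):\int\|x\|^2\dif\xi<\alpha\}$ is a neighborhood of $\nu_1=\delta_0$. The compact sets $\{\xi\in\cP(J):\int\|x\|^2\dif\xi\le\alpha\}$ decrease to $\{\delta_0\}$ as $\alpha\to0$. So for small $\alpha$ they lie in the neighborhood $\cG$ given by Step~2 with $t=1$. Thus (ii) follows from (i).

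\smallskip
\emph{Step 4: higher dimensions.} For $k\ge3$, consider the regular map
\[
\widehat f(z,w,u_3,\dots,u_k):=\bigl(f(z,w),u_3^d,\dots,u_k^d\bigr).
\]
Its equilibrium measure is $\mu\times\mathfrak m$, where $\mathfrak m$ is the Haar measure on the unit torus of $\C^{k-2}$. Take $\nu:=\delta_0\times\mathfrak m$. On the small Julia set, $\|x\|^2=|z|^2+|w|^2+k-2$. Hence statement (ii) and the bound on the lower limit in (i) follow by projecting to the first two coordinates.

For the upper limit, repeat Step~1 with $E_a\times\C^{k-2}$ in place of $E_a$, applying Lemma~\ref{lem:lln} to $\widehat f$. Under the conditioned measure, the last $k-2$ coordinates at time $n'$ have law $\mathfrak m$. By the ergodic theorem, the empirical measure of the last $a$ steps is then close to $\nu$ with probability tending to $1$. So we obtain the same bound with $\frac12$ in place of $\frac34$.

\smallskip
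\emph{Step 5: the last assertion.} Suppose that $S_n\phi/n$ satisfies a large deviation principle with some rate function $I$. Take $k-2<\alpha<\alpha'<\alpha_0$. Then (ii) gives
\[
-\rho_1\le-\inf_{(-\infty,\alpha]}I\le-\inf_{(-\infty,\alpha')}I\le-\rho_2,
\]
a contradiction. By the contraction principle \cite[Theorem~4.2.1]{DZ98}, the sequence $\emp_n$ satisfies no large deviation principle either.
\end{proof}

\begin{remark}
For $k=2$ and $0<t<1$, the measure $\nu_t$ is not a limit of ergodic measures on $J$, in contrast with the density theorem of \cite{LS24} for expanding Thurston maps. Indeed, let $x$ be a generic point of an ergodic measure in the set $\cG$ of Step~2. For all large $n$, the last long stay that begins before time $n$ contains at least $t'n$ of the times $j<n$. This fails when $n-1$ is the first time of a long stay. So there are only finitely many long stays, and the last one is infinite. Hence the ergodic measure is $\delta_0$.
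\end{remark}

\end{document}
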